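# Dynamic 2-Edge-Connected Spanning Subgraph: Constant Approximation in Small Worst-Case Update Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the minimum-weight 2-edge-connected spanning subgraph problem (2-ECSS) under edge insertions and deletions. Minimum spanning trees can be maintained, and 2-edge connectivity can be tested, in polylogarithmic update time. For the problem that combines the two, we know of no previous constant-factor approximation with update time $o(n)$, where $n$ is the number of vertices. We prove two results.

**1. Ratio $2^{O(1/\epsilon^2)}$ in $O(n^\epsilon)$ worst-case update time, for every fixed $\epsilon>0$.** The algorithm is deterministic. It also solves weighted tree augmentation when both the tree and the links change.

**2. Every constant ratio below $3$ needs $n^{1-o(1)}$ update time, assuming the OMv conjecture.** This holds even for weights in $\{0,1\}$.

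The algorithm replaces the non-tree edges by tree paths with little overlap, obtained as sums modulo 2 of a few fundamental cycles. Background schedulers maintain these paths, and a top tree covers the spanning tree with them.

## 1 Introduction

An instance of *2-ECSS* is a simple graph $G$ on $n\ge 3$ vertices with nonnegative edge weights $w$. We look for a spanning subgraph of least weight that stays connected when any one edge fails. Its weight is denoted by $\mathsf{OPT}$, with $\mathsf{OPT}=\infty$ if there is no such subgraph. This is the basic problem of survivable network design. We consider the following dynamic version.

*Preprocessing:* The algorithm is given the vertex set. There are no edges yet.

*Updates:* An update inserts or deletes one edge. Weights are integers in $[0,W]$, where $W=n^{O(1)}$.

An algorithm has approximation ratio $\alpha$ if after each update it holds a value $\Lambda$ with $\mathsf{OPT}\le\Lambda\le\alpha\cdot\mathsf{OPT}$.

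**Theorem 1.1.** *For every fixed $\epsilon\in(0,1]$, there is a deterministic dynamic algorithm for 2-ECSS with approximation ratio $2^{O(1/\epsilon^2)}$, worst-case update time $O(n^\epsilon)$ and preprocessing time $O(n^{1+\epsilon})$. Whenever $\Lambda<\infty$, it can output a solution of weight at most $\Lambda$ in $O(n)$ time.*

**Theorem 1.2.** *Assume the OMv conjecture, and fix $\delta,\eta>0$. No dynamic algorithm for 2-ECSS with polynomial preprocessing time has approximation ratio $3-\delta$ and amortized update time $O(n^{1-\eta})$, even for weights in $\{0,1\}$.*

**Remark:** The solution has to be reported on request, because it cannot be kept explicitly. Take a path $v_0\dots v_{2k}$ of weight zero, together with the edges $v_{2i}v_{2i+2}$ of weight one. All $k$ of these edges are needed. Inserting $v_0v_{2k}$ with weight one makes $\mathsf{OPT}=1$. Toggling this edge therefore forces $\Omega(n)$ changes per update in any constant-factor solution.

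**Perspective:** In the static setting, Frederickson and JáJá [FJ81] obtained a 3-approximation by augmenting a minimum spanning tree (MST), and Khuller and Vishkin [KV94] obtained a 2-approximation. Augmentation problems have also been studied online [NUW19] and in streams [JKMV24, CJMV25].

In the dynamic setting, the MST problem and the feasibility question are both well understood (see Table 1). The first sublinear algorithm for Steiner tree, another generalization of MST, is very recent [GHMY26].

| Problem | Reference | Ratio | Update time | Deterministic? |
|---|---|---|---|---|
| MST; testing 2-edge connectivity | [HLT01] | exact | polylog, amortized | yes |
| MST; testing 2-edge connectivity | [MPY26] | exact | polylog, worst case | no |
| MST | [CGL+20] | exact | $n^{o(1)}$, worst case | yes |
| Steiner tree | [GHMY26] | $O_\epsilon(1)$ | $\tilde O(n^{1/2+\epsilon})$, amortized | yes |
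| 2-ECSS | recomputation | $O(1)$ | $\Omega(n)$ | yes |
| 2-ECSS | Theorem 1.1 | $2^{O(1/\epsilon^2)}$ | $O(n^\epsilon)$, worst case | yes |

*Table 1: Dynamic algorithms for network design.*

For weighted 2-ECSS, one can sparsify the non-tree edges with spanners, as in [JKMV24], and maintain these spanners dynamically [CP25]. A static algorithm must then still be run on at least $n$ edges after each update. Lazy recomputation does not help, since one update can change $\mathsf{OPT}$ by a factor of $\Omega(n)$.

**(Question 1) Can a constant-factor approximation for 2-ECSS be maintained in sublinear update time?**

**(Question 2) Can such an algorithm match the ratio of the static algorithms?**

Theorem 1.1 answers the first question positively, with an arbitrarily small exponent and in the worst case. Theorem 1.2 rules out ratio 2 in truly sublinear time, under OMv. We do not know whether some constant ratio is possible in polylogarithmic time, or whether Theorem 1.1 extends to higher connectivity.

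### 1.1 Techniques

As in [FJ81], we take an MST and cover its edges by the tree paths of non-tree edges, which we call *links*. The difficulty is that one tree edge may lie on the paths of almost all links. When it is replaced, all these paths change.

We therefore work with *bundles*, which are sets of a constant number of links. The *trace* of a bundle is the sum modulo 2 of the paths of its links. Buying the bundle covers its trace. We choose the bundles so that each link's path is covered by a constant number of traces, while each tree edge lies in only $n^{O(\epsilon)}$ traces.

To find bundles, we cut the tree into pieces and look for short cycles among the pieces. Parter and Yogev [PY19] do this for cycle covers; see also the short cycle decompositions of [CGP+18, LSY19]. We find the cycles by the digit-by-digit cancellation of Blum, Kalai and Wasserman [BKW03], with an extra step that keeps the congestion low.

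A link whose bundle is destroyed moves to the next level of a hierarchy, much as in the dynamic spanner of [CKL+22]. Such a move destroys no further bundles. As in [MP26, MPY26], this keeps the work from multiplying across levels. For the worst-case bound we use the background schedulers of [BHNW21]: each level rebuilds on a private and outdated view, and the levels satisfy only a weak consistency condition. Here the condition is that a link handed to the next level stays there long enough.

Finally, since few traces leave any cluster of a top tree, we can run a static approximation algorithm inside the clusters. Only a constant number of these approximations are composed.

## 2 Preliminaries: A Static Bundling Algorithm

**Tree augmentation:** We are given a tree $T$ on $n$ nodes and at most $n^2/2$ links, with integer weights in $[0,W]$. A link $e$ *covers* the edges of the tree path $P(e)$ between its ends. We want a set of links of least weight that covers all edges. An *operation* inserts a link, deletes a link, or replaces a tree edge by another edge so that $T$ remains a tree. Initially there are no links.

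**Notations:** Logarithms are binary. Fix an integer $1\le r\le\sqrt{\log n}$, and let
$$K=\lceil n^{2/r}\rceil,\qquad t=2^r,\qquad \Gamma=K\,(t\log n)^r .$$
We call a quantity *small* if it is $\Gamma^{O(1)}$, with an absolute constant in the exponent. Sections 2–5 prove the following theorem.

**Theorem 2.1.** *Tree augmentation has a deterministic dynamic algorithm with ratio $2^{O(r^2)}$, small worst-case time per operation, and preprocessing time $n\Gamma^{O(1)}$. It outputs a cover of at most the maintained value in $O(tn)$ time.*

**Tools:** We use the following known results.

- Weighted tree augmentation has a deterministic polynomial-time 2-approximation [FJ81].
- The *median* of three nodes is the node common to the three paths between them. Medians in a dynamic forest can be found in $O(\log n)$ worst-case time [AHLT05]. This also tests whether a node lies on a given path.
- An Euler tour of a dynamic tree can be stored as a sequence with one entry per node and two per edge. Adding an edge, removing an edge and computing the position of an entry take $O(\log n)$ worst-case time [HK99, Tar97].

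Top trees are recalled in Section 4.

**Bounded degree:** We replace each node $v$ of degree $d$ by a chain that starts at $v$ and continues through $d$ *ports*, one for each incident tree edge. Tree edges now join ports, and links keep their ends. The chain edges are *free*: they need not be covered. The new tree has $3n-2$ nodes and maximum degree 3, and we call it $T$ from now on.

Replacing a tree edge moves its two ports to new chains. This removes at most seven edges of $T$ and adds equally many. We call it an *exchange*. Every added edge and every inserted link is treated as a new object.

**Traces:** For a set $Z$ of links, the *trace* $J(Z)$ consists of the tree edges that lie on $P(e)$ for an odd number of $e\in Z$.

**Lemma 2.2.**

(a) *$J(Z)$ is the only set of tree edges with the same odd-degree nodes as $Z$. In particular, an exchange that removes no edge of $J(Z)$ leaves $J(Z)$ unchanged.*

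(b) *The links of $Z$ cover $J(Z)$. For $e\in Z$, we have $P(e)\subseteq J(Z)\cup\bigcup_{e'\in Z\setminus\{e\}}P(e')$.*

(c) *If $|Z|\le t$, then $J(Z)$ is a union of at most $4t$ edge-disjoint paths. Their first and last edges can be found in small time.*

**Proof:** (a) The path $P(e)$ has the same odd-degree nodes as $e$. Two sets of tree edges with the same odd-degree nodes differ by an even subgraph of a tree, which is empty.

(b) The first statement is immediate. An edge of $P(e)\setminus J(Z)$ lies on an even number of the paths, and so on a second one.

(c) Take the smallest subtree containing the ends of $Z$, and cut it at these ends and at its branching nodes. This gives fewer than $4t$ paths, and each $P(e)$ is a union of some of them. The branching nodes are medians of ends. So $\operatorname{poly}(t)$ median queries determine the paths, their parities and their end edges. ∎

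Let $L=\lceil 2\log n\rceil$ and $\gamma=K(3Lt)^r$. Both are small.

**Lemma 2.3.** *Given an Euler tour of $T$ and a set $X$ of at most $n^2/2$ links, we can compute in time $(|X|+1)\Gamma^{O(1)}$ a set $R\subseteq X$ and a bundle $Z_e$ for each $e\in X\setminus R$, such that:*

(a) $|R|\le r(3|X|/K+K^2)$.

(b) *$e\in Z_e\subseteq R\cup\{e\}$ and $|Z_e|\le t$.*

(c) *Each link lies in at most $\gamma$ bundles.*

(d) *For each tree edge $g$, we can list in small time at most $2K^3\gamma$ bundles, said to be* near $g$, *which include all bundles whose trace contains $g$.*

**Proof:** Sort the $2|X|$ ends of the links by their positions in the tour. Cut the sorted list into *cells* of $K^3$ consecutive ends, where the last cell may be shorter. The number $\nu$ of cells satisfies $\nu\le 2|X|/K^3+1$ and $\nu\le K^r$. We name each cell by a string of $r$ digits in base $K$.

*The rounds.* There are $r$ rounds, and $R$ starts empty. A link outside $R$ is *active*. Each active link $e$ has a bundle $Z_e$ and two cells $p_e,q_e$. Initially $Z_e=\{e\}$, and $p_e,q_e$ are the cells of its two ends. After round $j$, the following will hold for every active $e$:

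1. $e\in Z_e\subseteq R\cup\{e\}$ and $|Z_e|\le 2^j$.
2. The cells holding an odd number of ends of $Z_e$ form the set $\{p_e\}\triangle\{q_e\}$.
3. $p_e$ and $q_e$ agree in their first $j$ digits.

In round $j$, the *key* of an active link $e$ consists of $p_e$ and the $j$-th digit of $q_e$. We split the links of each key into groups of exactly $K$ and put the fewer than $K$ remaining links into $R$. In each group we choose a *leader* $\ell$, as explained below, and put it into $R$. For each other member $e$ of the group we set
$$Z_e\leftarrow Z_e\triangle Z_\ell,\qquad (p_e,q_e)\leftarrow(q_e,q_\ell).$$

Now $Z_\ell\subseteq R$ and $e\notin R$, so property 1 is preserved. The two old values $p_e=p_\ell$ cancel, which gives property 2. The old $q_e$ and $q_\ell$ both agree with $p_\ell$ in the first $j-1$ digits, and they have the same $j$-th digit. This gives property 3.

There are at most $\nu K$ keys. So a round adds at most $\nu K^2+|X|/K\le 3|X|/K+K^2$ links to $R$. This proves (a) and (b).

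*Choosing the leaders.* We ensure that after round $j$ every link lies in the bundles of at most $c_j=K(3Lt)^j$ active links. This is true for $j=0$. In round $j$, let $c=c_{j-1}$ and $\theta=2tc/K$, which is an integer.

We make passes over the groups that have no leader yet. At the start of a pass, every link gets a counter equal to zero. A group chooses any member $\ell$ such that all links of $Z_\ell$ have counters below $\theta$, and it increments these counters. If there is no such member, the group *fails* in this pass.

Suppose that $z$ groups succeed. Then at most $tz/\theta$ counters reach $\theta$, and the corresponding links lie in the bundles of at most $ctz/\theta=Kz/2$ active links. All $K$ members of a failing group are among these active links. So at most $z/2$ groups fail, and $L$ passes suffice.

A link lies in at most $L\theta$ bundles of leaders, and each of these passes it on to fewer than $K$ bundles. Hence it ends up in at most $c+KL\theta\le 3Ltc=c_j$ bundles. This proves (c). Each round takes small time per link.

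*Locality.* After round $r$ we have $p_e=q_e$. So every cell holds an even number of ends of $Z_e$, and we can pair up these ends within cells. By Lemma 2.2(a), $J(Z_e)$ is the symmetric difference of the tree paths joining the pairs.

The *stretch* of a cell is the part of the tour from its first end to its last end. The tree path between two ends of a cell uses only edges of its stretch. Different stretches share no edge entry, so an edge $g$ lies in at most two stretches. These can be found by binary search.

Call a bundle near $g$ if one of its links has an end in one of these two cells. By (c), at most $2K^3\gamma$ bundles are near $g$, and we list them from an index of the bundles by link. This proves (d). ∎

## 3 Our Algorithm for Maintaining the Bundles

### 3.1 Invariants

We divide the links into $O(\log n)$ *classes*: weight zero, and weights in $[2^j,2^{j+1})$ for each $j\ge0$. We maintain a multiset $\mathcal B$ of *installed* bundles. Each consists of at most $t$ existing links of one class.

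**Invariant 3.1 (Coverage).** *After each operation, the path $P(e)$ of every link $e$ is contained in the union of the traces of at most $t^r$ installed bundles of its class.*

**Invariant 3.2 (Overlap).** *At all times, each tree edge lies in the traces of only a small number of installed bundles.*

**Invariant 3.3 (Stability).** *An exchange never removes an edge from the trace of a bundle that is installed at that moment.*

The classes are handled independently, and we describe one of them. *Step* $x\ge1$ handles the $x$-th operation, whether or not it concerns this class. *Time* $x$ is the end of that step, and $T_x$ is the tree at time $x$.

### 3.2 Algorithm

**Levels:** There are levels $0,\dots,r$, and each keeps a log. *Posting* a link to level $i$ writes it into the logs of levels $i,\dots,r$. Let $\lambda_i=4K^{r-i}$. A link is *live* at level $i$ at time $x$ if it exists and was written into that log in one of the steps $x-\lambda_i+1,\dots,x$.

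We keep the existing links in a queue. In each step we post the link at the front to level 0 and move it to the back. A newly inserted link is also posted to level 0, and it joins the queue at the back. The queue has at most $n^2/2<\lambda_0$ links, so every existing link is always live at level 0.

**Scheduler($i$):** For $i<r$, let $\tau=\tau_i=K^{r-i-1}$. Note that $\lambda_i=4K\tau$ and $\lambda_{i+1}=4\tau$. Scheduler($i$) starts a *job* at each time $\sigma=0,\tau,2\tau,\dots$ The job goes through five stages of $\tau$ steps each, and it spreads the work of each stage evenly over these steps.

1. **Build.** Obtain a private Euler tour of $T_\sigma$. Read the log of level $i$ for steps $\sigma-\lambda_i+1,\dots,\sigma$. Let $X$ be the set of links in it that still exist when read. Apply Lemma 2.3 to $T_\sigma$ and $X$.
2. **Catch up.** Post the links of $R$ to level $i+1$. *Review* the operations $\sigma+1,\dots,\sigma+2\tau$ in order, two per step.
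3. **Install.** Install the bundles that have not been cancelled.
4. **Serve.** There is no background work in this stage.
5. **Retire.** Uninstall the remaining bundles of the job, and discard them.

All links of $X$ exist at time $\sigma$, so $|X|\le n^2/2$. Each scheduler owns five Euler tours and uses them in rotation. A job receives the tour of the job started at time $\sigma-5\tau$, or a tour of $T_0$ if there is no such job. It obtains $T_\sigma$ by replaying at most $5\tau$ operations. The tour then stays frozen until the job ends.

**Reviewing an operation:** To review the deletion of a link, a job *cancels* all its bundles that contain the link. To review an exchange, it cancels all its bundles near a removed edge that belongs to $T_\sigma$. Insertions need no action. Cancelling $Z_e$ means marking it as cancelled, uninstalling it if it is installed, and posting $e$ to level $i+1$.

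**Handling an operation:** Step $x$ has four parts.

1. Uninstall the bundles added in part 4 of the previous step. Every job in stages 3–5 reviews operation $x$.
2. Apply the operation, and make the postings to level 0.
3. Every job does its share of background work.
4. Install the bundle $\{e\}$ for every link $e$ that is live at level $r$.

### 3.3 Worst-case update time

**Lemma 3.4.** *A step writes a small number of entries into each log and makes a small number of changes to $\mathcal B$. It takes small time, apart from the cost of processing these changes in Section 4.*

**Proof:** We define bounds $a_i$ on the number of entries written into log $i$ in one step, starting with $a_0=2$. A job of level $i$ has $|X|\le a_i\lambda_i=4Ka_i\tau$. By Lemma 2.3(a), it has $|R|\le r(12a_i\tau+K^2)$.

Only one job of the level is in stage 2, and it posts at most $12ra_i+rK^2$ links of $R$ per step. The jobs of the level make at most five reviews per step, and each review cancels at most $14K^3\gamma$ bundles. Including the entries copied from log $i$, we can take
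$$a_{i+1}=13r\,a_i+rK^2+70K^3\gamma .$$
Since $(13r)^r\le t^{4r}$, all the $a_i$ are small.

The work of any stage is therefore $\tau\,\Gamma^{O(1)}$, which is small per step. There are at most $5r$ jobs at a time. Parts 1 and 4 each handle at most $\lambda_ra_r=4a_r$ singleton bundles. ∎

### 3.4 Maintenance of invariants

**Lemma 3.5.** *Installed bundles contain only existing links, and Invariants 3.2 and 3.3 hold.*

**Proof:** The singleton bundles of part 4 are absent while an operation is applied, and there are at most $4a_r$ of them.

Consider a job started at time $\sigma$. From stage 3 on, it has reviewed every operation applied since $\sigma$. Let $Z$ be one of its bundles that has not been cancelled. Then no link of $Z$ has been deleted.

We claim that $Z$ has had the same trace ever since time $\sigma$. Otherwise, by Lemma 2.2(a), the first exchange that changed the trace removed an edge $g$ of the trace of $Z$ in $T_\sigma$. Then $Z$ is near $g$, and the review cancelled it.

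For the same reason, an installed bundle is cancelled in part 1 before any edge of its trace is removed in part 2. This gives Invariant 3.3.

By the claim and Lemma 2.3(d), each edge lies in at most $2K^3\gamma$ installed traces of one job. At most $3r$ jobs per class have installed bundles, and there are $O(\log n)$ classes. This gives Invariant 3.2. ∎

The next lemma is the only consistency that we need between levels.

**Lemma 3.6.** *Let $i<r$, and let $e$ be live at level $i$ at time $x$. Then $e$ is live at level $i+1$, or $e$ belongs to an installed bundle whose other links are all live at level $i+1$.*

**Proof:** Let $y>x-\lambda_i$ be a step in which $e$ was written into log $i$, and hence into log $i+1$. If $x\le4\tau=\lambda_{i+1}$, then $e$ is live at level $i+1$.

Otherwise, take the job of level $i$ that is in stage 4. Its start time satisfies $\sigma+3\tau<x\le\sigma+4\tau$. Since $x-\lambda_{i+1}\le\sigma$, every existing link written into log $i+1$ after time $\sigma$ is live there. This settles the case $y>\sigma$.

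Suppose that $y\le\sigma$. As $y>\sigma-\lambda_i$ and $e$ still exists, we have $e\in X$. If $e\in R$, or if $Z_e$ was cancelled, then the job posted $e$ to level $i+1$ after time $\sigma$. Otherwise $Z_e$ is installed. Its other links exist and belong to $R$, so they were posted to level $i+1$ in stage 2. ∎

**Corollary 3.7.** *Invariant 3.1 holds.*

**Proof:** We show by downward induction on $i$ that $t^{r-i}$ traces suffice for a link that is live at level $i$. For $i=r$, use its singleton bundle. For $i<r$, Lemmas 3.6 and 2.2(b) show that $1+(t-1)t^{r-i-1}\le t^{r-i}$ traces suffice. Every link is live at level 0. ∎

## 4 Our Algorithm for Covering the Tree

**Segments:** We split the trace of each installed bundle $Z$ into at most $4t$ paths, using Lemma 2.2(c). Each path is a *segment* of weight $w(Z)=\sum_{e\in Z}w(e)$. Every free edge is also a segment, of weight zero. This segment is deleted just before its edge is removed.

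By Invariant 3.2, each tree edge lies in at most $f$ segments, where $f$ is small. By Invariant 3.3, a segment keeps its edges for as long as it exists. Its first and last edges, which may coincide, are its *end edges*. We now maintain an approximately cheapest cover of all edges of $T$ by segments.

### 4.1 Data structure

**Top trees:** A *boundary node* of a subtree $C$ is a node of $C$ incident to an edge outside $C$. A *cluster* is a subtree with at least one edge and at most two boundary nodes. A *top tree* is a binary tree of clusters. Its leaves are the edges, its root is $T$, and each inner cluster is the edge-disjoint union of its two children. Top trees of height $O(\log n)$ can be maintained deterministically under edge additions and removals, with $O(\log n)$ worst-case time and $O(\log n)$ new clusters per change [AHLT05].

The *spine* of $C$ is the path between its boundary nodes if it has two, and is empty otherwise. We identify clusters with their edge sets.

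A segment *touches* $C$ if one of its end edges is in $C$. It *passes* $C$ if it has an edge in $C$ but does not touch $C$. A passing segment enters and leaves through distinct boundary nodes, so its intersection with $C$ is exactly the spine.

We store the set $\mathrm{Out}(C)$ of segments that have one end edge in $C$ and the other outside. Each of them uses an edge outside $C$ at a boundary node, so $|\mathrm{Out}(C)|\le4f$. For an inner cluster, $\mathrm{Out}(C)$ is the symmetric difference of the sets of its two children.

**Parts and skeletons:** Let $h=\lceil\log K\rceil$. The *rank* of $C$ is $\lceil\mathrm{height}(C)/h\rceil$. Leaves have rank 0, and the root has rank $O(r)$. The *parts* of an inner cluster $C$ are its maximal descendants of smaller rank. They partition $C$, and there are at most $2^h\le2K$ of them.

The *skeleton* of $C$ has one edge for each part with a nonempty spine, joining the boundary nodes of that part. Parts meet only in boundary nodes, so the skeleton is a tree, possibly empty. The spine of $C$ is a union of spines of parts.

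**Values:** Each cluster stores two values in $[0,\infty]$. The value $B(C)$ pays for covering all of $C$, and $A(C)$ pays for covering the edges of $C$ outside its spine.

For a leaf $\{g\}$, let $B$ be the least weight of a segment with end edge $g$. Let $A=0$ if the spine is nonempty, and $A=B$ otherwise.

For an inner cluster $C$, we form a tree augmentation instance on its skeleton. Its links, which we call *offers*, are of two kinds.

(i) Each segment $s$ that lies in $\mathrm{Out}(F)$ for some part $F$ is an offer of price $w(s)$. It covers the skeleton edges of those parts whose spines it contains. These edges form a path in the skeleton.

(ii) Each part $F$ with a nonempty spine and $B(F)<\infty$ gives an offer of price $B(F)$. It covers the skeleton edge of $F$.

We run the static 2-approximation twice. The first run must cover the whole skeleton, and we call its price $\beta$. In the second run, the skeleton edges that make up the spine of $C$ are covered at no cost, and we call its price $\alpha$. A price is $\infty$ if its instance is infeasible. We set
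$$A(C)=\alpha+\sum_F A(F),\qquad B(C)=\beta+\sum_F A(F),$$
where $F$ ranges over the parts. We store the parts and the offers bought, keeping at most one offer per skeleton edge in each run.

**Handling an update:** The instance of $C$ has size $O(Kf)$ and can be set up with median queries. So the data of $C$ can be computed in small time from the data of its descendants.

This data depends only on the top tree below $C$, the boundary nodes of the clusters there, and the segments touching $C$. When a segment is added or deleted, we recompute the ancestors of its end edges from the bottom up. After an exchange, we recompute from the bottom up all new clusters, and all clusters containing an edge incident to an end of a removed or added edge. The degrees are at most 3, so in either case we recompute $O(\log n)$ clusters. This takes small time.

### 4.2 Approximation ratio

**Lemma 4.1.** *If $B(C)<\infty$, then segments of total weight at most $B(C)$ cover $C$. If $A(C)<\infty$, then segments of total weight at most $A(C)$ cover the edges of $C$ outside its spine. The cover for $B(T)$ can be listed in $O(n)$ time.*

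**Proof:** We use induction on the rank. The claim is clear for leaves. For an inner cluster, take the segments bought as offers of kind (i) in the relevant run. For each part $F$, take its $B$-cover if its offer of kind (ii) was bought, and its $A$-cover otherwise.

In each part, this covers the edges outside its spine. It also covers the spine whenever the run had to pay for the corresponding skeleton edge. The total weight is at most the stored value.

The recursion visits each cluster at most once and spends time proportional to its number of parts. So it takes $O(n)$ time. ∎

Now fix any set $\mathcal S$ of segments that covers $T$. Each $s\in\mathcal S$ places a charge $w(s)$ on its first edge and another on its last edge. Let $y(C)$ be the total charge in $C$. Then $y$ is additive over parts, and $y(T)=2w(\mathcal S)$.

**Lemma 4.2.** *A cluster $C$ of rank $\rho$ has $A(C)\le5^\rho y(C)$. If no segment of $\mathcal S$ passes $C$, then also $B(C)\le5^\rho y(C)$.*

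**Proof:** Let $C=\{g\}$ be a leaf. If a segment of $\mathcal S$ passes it, then its spine is nonempty and $A(C)=0$. Otherwise $g$ is an end edge of the segment of $\mathcal S$ covering it, so $A(C)\le B(C)\le y(C)$.

Let $\rho\ge1$ and $c=5^{\rho-1}$. We construct a solution for the skeleton instance. Consider a part $F$ with a nonempty spine. One of three cases applies.

- *No segment of $\mathcal S$ passes $F$.* We buy the offer of kind (ii). By induction its price is at most $c\,y(F)$.
- *Some $s\in\mathcal S$ passes $F$ and touches $C$.* Then $s$ has an end edge in another part $F'$. Its other end edge is outside $F'$, since otherwise all of $s$ would lie in $F'$. So $s\in\mathrm{Out}(F')$, and we buy $s$. All segments bought in this way cost at most $y(C)$ together.
- *Some $s\in\mathcal S$ passes both $F$ and $C$.* Then the spine of $F$ lies on the spine of $C$. The run for $A(C)$ covers it at no cost. This case cannot occur under the hypothesis for $B(C)$.

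So the relevant instance has a solution of price at most $(c+1)y(C)$. By induction, $\sum_FA(F)\le c\,y(C)$. The stored value is thus at most $(3c+2)y(C)\le5^\rho y(C)$. ∎

## 5 Bounding the Approximation Ratio and Update Time

**Proof of Theorem 2.1:** We maintain the value $B(T)$. By Lemma 3.4, an operation causes a small number of changes to the segments and at most one exchange. Each of these takes small time. Preprocessing builds the trees and the tours and adds the free segments, which takes time $n\Gamma^{O(1)}$.

Suppose that $B(T)<\infty$. Take the segment cover of Lemma 4.1, and replace each segment that comes from a bundle by the links of that bundle. By Lemma 2.2(b), these links cover all edges that are not free. Their weight is at most $B(T)$, and listing them takes $O(tn)$ time.

Conversely, let $S^*$ be an optimal cover by links. By Invariant 3.1, the path of each $e\in S^*$ is covered by at most $4t\cdot t^r$ segments from bundles of its class. Each of these segments weighs at most $2t\,w(e)$. Adding the free segments gives a cover $\mathcal S$ of $T$ with $w(\mathcal S)\le8t^{r+2}w(S^*)$. No segment passes the root, so Lemma 4.2 yields
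$$B(T)\le 5^{O(r)}\cdot16\,t^{r+2}\,w(S^*)=2^{O(r^2)}\,w(S^*).\qquad∎$$

**Proof of Theorem 1.1:** Add a vertex joined to all vertices of $G$ by *artificial* edges of weight $W+1$. We maintain the MST $T^+$ of the resulting graph, with ties broken by a fixed order. The deterministic algorithm of [CGL+20] does this in $n^{o(1)}$ worst-case time per update, after $n^{1+o(1)}$ preprocessing. An update replaces at most one edge of $T^+$.

We apply Theorem 2.1 to $T^+$. The links are the edges of $G$ outside $T^+$, together with a link of weight zero parallel to each artificial edge of $T^+$. The initial links of weight zero are inserted during preprocessing. Each update of $G$ then causes $O(1)$ operations.

If $T^+$ has more than one artificial edge, then $G$ is disconnected and we set $\Lambda=\infty$. Otherwise the extra vertex is a leaf, and removing it leaves an MST $M$ of $G$. We let $\Lambda$ be $w(M)$ plus the value maintained by Theorem 2.1.

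The union of $M$ and a cover of $M$ by links is 2-edge-connected, so $\Lambda\ge\mathsf{OPT}$. We can output this union in $O(tn)$ time.

Now let $H$ be an optimal solution. It contains a spanning tree, so $w(M)\le\mathsf{OPT}$. For each edge $g$ of $M$, at least two edges of $H$ cross the cut between the components of $M-g$. One of them differs from $g$ and is therefore a link covering $g$. So some cover weighs at most $\mathsf{OPT}$, and $\Lambda\le2^{O(r^2)}\mathsf{OPT}$.

For constant $r$ we have $\Gamma=n^{2/r}\operatorname{polylog}n$. A suitable $r=O(1/\epsilon)$ thus gives the stated bounds for all sufficiently large $n$. ∎

**Remark:** Choosing $r=\lceil\log^{1/3}n\rceil$ instead gives ratio $2^{O(\log^{2/3}n)}$ with deterministic worst-case update time $n^{o(1)}$.

## 6 A Lower Bound for Ratios Below Three

In the *OuMv* problem, we preprocess a Boolean $N\times N$ matrix $Q$ in polynomial time. Then $N$ pairs $(u,v)$ of Boolean vectors arrive, and we must output each Boolean product $u^\top Qv$ before seeing the next pair. The OMv conjecture implies that this cannot be done in total time $O(N^{3-\eta})$ for any $\eta>0$, even with error probability $1/3$ [HKNS15].

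**Proof of Theorem 1.2:** Take four triangles of weight zero, and let $z_i,z_i'$ be two vertices of triangle $i\in\{0,1,2,3\}$. For $i=0,1,2$, add the edge $z_iz_{i+1}$ of weight zero and the edge $z_i'z_{i+1}'$ of weight one. Add vertices $a_1,\dots,a_N,b_1,\dots,b_N$, with an edge $a_pb_q$ of weight one whenever $Q_{pq}=1$. Thus $n=2N+12$.

To *attach* a vertex to triangle $i$, join it to $z_i$ and $z_i'$ by edges of weight zero. Given $(u,v)$, we remove the previous attachments and make new ones, using $O(N)$ updates:

- Attach $a_p$ to triangle 0 if $u_p=1$, and to triangle 2 otherwise.
- Attach $b_q$ to triangle 3 if $v_q=1$, and to triangle 1 otherwise.

Let $Y_i$ consist of triangle $i$ and the vertices attached to it. The edges of weight zero make each $Y_i$ 2-edge-connected, and they join $Y_0,\dots,Y_3$ in a path by three bridges. Hence $\mathsf{OPT}$ is the least number of edges of weight one that cover these bridges.

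If $u^\top Qv=1$, some edge joins $Y_0$ to $Y_3$, and $\mathsf{OPT}=1$. Otherwise every edge of weight one joins two consecutive sets and covers a single bridge, so $\mathsf{OPT}=3$. A $(3-\delta)$-approximation distinguishes these two cases.

The whole sequence has $O(N^2)$ updates. An amortized update time of $O(n^{1-\eta})$ would therefore solve OuMv in time $O(N^{3-\eta})$. ∎
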